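# Extremal couplings of any scalar multiplet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-derivative coupling $c_H$ of Higgs scattering obeys a numerical two-sided bound when custodial $O(4)$ symmetry is exact. We remove the symmetry assumption and find the optimal dependence on the number of fields. For $n$ degenerate scalars, analyticity, crossing and unitarity imply that the quartic and dimension-six coupling tensors have operator norm at most $C$ and Hilbert–Schmidt norm at most $C\sqrt n$, with $C$ universal. For every irreducible multiplet these conditions are also sufficient, up to a constant, when nonlinear unitarity is imposed up to a fixed energy. In $O(n)$ theories, with unitarity at all energies, the extremal $c_H$ is of order exactly $1/n$. For a Higgs doublet without custodial symmetry we obtain explicit bounds on both $c_H$ and $c_T$.

## I. Introduction and conclusions

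A composite Higgs is expected to reveal itself through dimension-six operators with four Higgs fields and two derivatives [1]. Their coefficients enter dispersion relations as subtraction constants, so positivity does not limit their size. Elias Miró, Guerrieri and Gümüş [2] showed that full unitarity does.

They considered four scalars of mass $m$ with exact $O(4)$ symmetry. They expanded the amplitude for $ii\to jj$ as $(4\pi)^2(c_\lambda+c_H\bar s+\dots)$, with $\bar s=s-4m^2/3$, and found by a numerical dual bootstrap that

$$-0.46<c_H\,m^2<1.07 . \tag{1}$$

They also studied $O(2)$ and $O(3)$, and amplitudes whose cut starts at a scale $\Lambda^2>4m^2$.

Custodial symmetry is only approximate, and many models contain larger multiplets. Restricting an $O(n)$ theory to four flavours gives (1) again, whereas perturbative estimates suggest a gain of $1/n$ [3]. It is therefore natural to ask what the bound is for an arbitrary multiplet.

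We take $n$ real scalars of equal mass and assume no flavour symmetry. The amplitude is an operator on two-particle flavour space, with expansion

$$\mathbf M/(4\pi)^2=\mathbf L+\dots,\qquad \mathbf L=\boldsymbol\lambda+\bar s\,\mathbf G+\tfrac12(t-u)\,\mathbf G' . \tag{2}$$

At tree level $\boldsymbol\lambda$ holds the quartic couplings and $\mathbf G,\mathbf G'$ the curvature of field space [4]. Let $\|T\|$ be the operator norm, let $\|T\|_2^2=\sum|T_{abcd}|^2$, and put

$$\nu(T)=\max\big\{\|T\|,\ \|T\|_2/\sqrt n\big\},\qquad \nu(\mathbf L)=\max\{\nu(\boldsymbol\lambda),\Lambda^2\nu(\mathbf G),\Lambda^2\nu(\mathbf G')\}.$$

Here $\Lambda^2$ is the start of the cut, equal to $4m^2$ in a general massive theory. Our main result, proved in sec. II, is

$$\nu(\mathbf L)\le C , \tag{3}$$

where $C$ is independent of $n$, of $m/\Lambda$ and of the theory.

The norm in (3) is the right one. For any irreducible multiplet of any group, every $\mathbf L$ with $\nu(\mathbf L)$ below a universal constant is allowed, provided nonlinear unitarity is imposed up to a fixed finite energy (sec. III B). The Hilbert–Schmidt part of (3) can be parametrically stronger than tree-level partial wave unitarity.

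For $O(n)$ we need no restriction on the energy. If $c_\pm(n)$ denote the extremal values of $c_Hm^2$, then (sec. III A)

$$(n-1)\,|c_\pm(n)|\ \text{ is nondecreasing and has a finite, nonzero limit.} \tag{4}$$

For the Higgs doublet, dropping custodial symmetry brings in a second coefficient $c_T$. Using (1) as input, we show in sec. IV that

$$-0.46<(c_H+c_T)\,m^2<1.07,\qquad -1.23<c_T\,m^2<1.53 . \tag{5}$$

We do not narrow (1) itself when $O(4)$ is exact. The constant in (3) is computable from the proof, but we have not evaluated it and do not expect it to compete with numerics at small $n$. The only numerical input in this note is (1).

Absolute bounds for pions go back to Martin and Łukaszuk [5], and we borrow their idea of playing positivity against unitarity. Modern dual bounds have been refined for one scalar [6–8], and bootstrap bounds have been extended to two distinct scalars [9]. Large $n$ has been analysed in two dimensions [10]. For general flavour there are positivity bounds at dimension eight [11] and perturbative unitarity bounds at dimension six [4,12], including bounds on the square of the curvature [13]. We know of no earlier nonperturbative bound on these couplings in four dimensions with the optimal dependence on the multiplet.

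The obstacle is that a crossed-channel absorptive part can be $n$ times larger than direct unitarity suggests. We overcome it with a Cauchy–Schwarz inequality due to Haagerup [14], which shows that the D-wave controls all such terms.

## II. Bootstrap for general flavour

### A. Set up and constraints

We set $\Lambda^2=4$ and allow $0\le m\le1$. A general massive theory has $m=1$, while $m<1$ describes the UV dominated amplitudes of [2]. The constants $C,c>0$ may change from line to line but never depend on $n$, $m$ or the amplitude. We write

$$q=\tfrac12(s-4m^2),\qquad w=\tfrac12(t-u)=qz,\qquad t=-q(1-z),\qquad u=-q(1+z).$$

Vectors in $\mathbb R^n\otimes\mathbb R^n$ are $n\times n$ matrices, with $\langle Y,X\rangle={\rm tr}\,Y^TX$. For complex $T$ we define $\|T\|=\sup|\langle Y,TX\rangle|$ over real unit $X,Y$. Let $\tau$ exchange the two factors, and define

$$\Pi_\ell=\tfrac12\big(1+(-1)^\ell\tau\big),\qquad \hat T_{abcd}=T_{acbd},\qquad f_\ell=\frac1{32\pi}\int_{-1}^1dz\,P_\ell(z)\,\mathbf M .$$

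The constraints are those of [2], with the symmetry removed.

*(i) Crossing.* $\mathbf M$ is a symmetric operator commuting with $\tau$, and

$$\mathbf M(s,t,u)=\mathbf M(s,u,t)\,\tau=\hat{\mathbf M}(t,s,u).$$

*(ii) Analyticity.* For $|t|<4$, $\mathbf M$ is real analytic in $(s,t)$ away from the cuts $s\ge4$ and $u\ge4$. Physical partial waves are boundary values from ${\rm Im}\,s>0$. There is a twice-subtracted dispersion relation, with absorptive part

$$\mathbf A(v,t)=16\pi\sum_\ell(2\ell+1)\,{\rm Im}f_\ell(v)\,P_\ell\Big(1+\frac{2t}{v-4m^2}\Big),$$

and $\int dv\,\mathbf A/v^3$ converges for $0\le t<4$. For $m=1$ this is the standard axiomatic setting without bound states [15].

*(iii) Unitarity.* With $\rho=\sqrt{1-4m^2/s}$, the operator inequality $\rho f_\ell^\dagger f_\ell\le2\,{\rm Im}f_\ell$ holds for $s>4$.

The proof of (3) uses only part of (iii). It needs ${\rm Im}f_\ell\ge0$ everywhere, and the full inequality for $\ell\le2$ in the window $J=[4.4,5]$.

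We use two dispersion relations. At fixed $s$, subtracting at $t=u$,

$$\mathbf M=\mathbf b_0(s)+w\,\mathbf b_1(s)+\frac{w^2}{\pi}\int_4^\infty dv\,\frac{\hat{\mathbf A}(v,s)}{(v+q)^2}\Big[\frac1{v-t}+\frac{\tau}{v-u}\Big]. \tag{6}$$

At fixed $t$, subtracting at $s=2,3$ and writing $u_k=4m^2-k-t$,

$$\begin{aligned}\mathbf M(s,t)={}&(3-s)\mathbf M(2,t)+(s-2)\mathbf M(3,t)\\&+\frac{(s-2)(s-3)}{\pi}\int_4^\infty dv\Big[\frac{\mathbf A(v,t)}{(v-s)(v-2)(v-3)}+\frac{\tilde{\mathbf A}(v,t)}{(v-u)(v-u_2)(v-u_3)}\Big].\end{aligned}\tag{7}$$

By (i), $\tilde{\mathbf A}$ is the series for $\mathbf A$ with ${\rm Im}f_\ell$ replaced by $(-1)^\ell\,\widehat{{\rm Im}f_\ell}\,\tau$.

### B. Rigorous bounds

We first show that three partial waves below threshold control the amplitude all the way up to the cut. Unitarity on the cut then bounds those three waves.

**Two moments control every dispersive integral.** Define

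$$\mathcal A=\int_4^\infty\frac{dv}{v^3}\,\mathbf A(v,3),\qquad\alpha=\|\mathcal A\|,\qquad\gamma=\|\hat{\mathcal A}\| .$$

Since $\mathcal A\ge0$ and ${\rm tr}\,\mathcal A=\langle\mathbb 1,\hat{\mathcal A}\,\mathbb 1\rangle$, we have

$${\rm tr}\,\mathcal A\le n\gamma,\qquad\|\mathcal A\|_2^2\le n\alpha\gamma. \tag{8}$$

The Taylor coefficients of $P_\ell$ at $1$ are nonnegative, so $|P_\ell(1+y)|\le P_\ell(1+|y|)$. For $|t|\le3$ and any complex kernel with $|k(v)|\le v^{-3}$, appendix A therefore gives

$$\Big\|\int k\,\mathbf A\Big\|\le\alpha,\qquad\Big\|\int k\,\hat{\mathbf A}\Big\|\le\gamma,\qquad\Big\|\int k\,\tilde{\mathbf A}\Big\|\le\gamma . \tag{9}$$

All three integrals have Hilbert–Schmidt norm at most $\sqrt{n\alpha\gamma}$, because that norm is unchanged by permuting indices.

**Three waves control the moments.** Let $h_\ell=f_\ell/q^\ell$, which is regular at $q=0$ below the cut, and set

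$$\mathcal N=\max_{\ell\le2}\ \max_{k=1,2,3}\|h_\ell(k)\|<\infty .$$

Projecting (6) on the D-wave with Rodrigues' formula gives

$$h_2(s)=\frac1{64\pi^2}\int_4^\infty dv\,\hat{\mathbf A}(v,s)\,\Pi_0\int_{-1}^1dz\,\frac{(1-z^2)^2}{(v-t)^3}.$$

At $s=3$ we have $-3\le t\le1$, so the inner integral is at least $c/v^3$. Inequality (A3) then yields $\gamma\le C\|h_2(3)\|\le C\mathcal N$.

Now project (6) on $\ell=0,1$ at $s=1,2,3$. By (9), $\mathbf b_0-16\pi h_0$ and $\mathbf b_1-48\pi h_1$ have norm at most $C\gamma$. Inserting this back in (6),

$$\|\mathbf M(k,t)\|\le C\mathcal N\qquad\text{for } k=1,2,3,\quad|t|\le3,\quad{\rm Re}\,u_k\le\tfrac72 . \tag{10}$$

Next evaluate (7) at $(s,t)=(1,3)$. The three amplitudes are bounded by (10), and the $\tilde{\mathbf A}$ term by $C\gamma$. The kernel of $\mathbf A(v,3)$ exceeds $v^{-3}$, so $\alpha\le C\mathcal N$ as well.

**The moments control the amplitude.** Let $d(s)$ be the distance from $s$ to $[4,\infty)$. Equations (7), (9) and (10) give

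$$\|\mathbf M(s,t)\|\le\frac{C\mathcal N}{d(s)}\qquad\text{for }|t|\le3,\quad|s|\le6,\quad{\rm Re}\,u\le\tfrac72,\quad{\rm Re}\,u_2\le\tfrac72 . \tag{11}$$

Consider the rectangle $R=\{\frac12\le{\rm Re}\,s\le5,\ |{\rm Im}\,s|\le1\}$. For $s\in R$ and $0\le z\le1$ we have

$$|t|\le\sqrt{26}/2,\qquad{\rm Re}\,u\le\tfrac72,\qquad{\rm Re}\,u_2\le\tfrac52,$$

so (11) applies. By crossing, $f_\ell=\frac1{16\pi}\int_0^1dz\,P_\ell\,\mathbf M\,\Pi_\ell$. Hence $f_\ell$ is analytic in $R$ off the cut, with

$$\|f_\ell(s)\|\le C\mathcal N/d(s). \tag{12}$$

**Unitarity closes the argument.** On $J$ we have $\rho^2\ge1/11$, so (iii) gives

$$V\equiv\max_{\ell\le2}\ \sup_{s\in J}\|f_\ell(s)\|\le2\sqrt{11}.$$

Let $\mathcal K$ be the set of points within distance $3/8$ of $[1,3]$. Applying the estimate of appendix B to each matrix element of (12), we find

$$\|f_\ell\|\le C\big(V+\mathcal N^{1-\omega}V^\omega\big)\quad\text{on }\mathcal K,$$

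with a universal $0<\omega<1$.

For each $k$, one of the circles $|s-k|=1/8$ and $|s-k|=3/8$ stays at distance at least $1/8$ from $4m^2$. The maximum principle on that circle transfers the bound to $h_\ell(k)$. Thus $\mathcal N\le C(V+\mathcal N^{1-\omega}V^\omega)$. Since $\mathcal N$ is finite, this implies

$$\mathcal N+\alpha+\gamma\le CV . \tag{13}$$

The polydisc $|\bar s|\le1$, $|t-4m^2/3|\le1$ lies in the region (11) and has $d(s)>1$. Cauchy's inequalities give

$$\|\boldsymbol\lambda\|,\ \|\mathbf G\|,\ \|\mathbf G'\|\le CV\le C . \tag{14}$$

**The Hilbert–Schmidt norm.** Define $\mathcal N_2$ like $\mathcal N$, using $\|\cdot\|_2$. By (13), every integral in (9) has Hilbert–Schmidt norm at most $C\sqrt n$. So (10)–(12) hold in this norm with $\mathcal N$ replaced by $\mathcal N_2+\sqrt n$.

Taking the trace of (iii) and using (8), for $\ell\le2$,

$$\int_Jds\,\|f_\ell\|_2^2\le C\int_Jds\,{\rm tr}\,{\rm Im}f_\ell\le C\,{\rm tr}\,\mathcal A\le Cn .$$

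Apply appendix B to the contraction of $f_\ell$ with any unit tensor. The same circles then give

$$\mathcal N_2\le C\big[\sqrt n+(\mathcal N_2+\sqrt n)^{1-\omega}n^{\omega/2}\big].$$

Hence $\mathcal N_2\le C\sqrt n$, and Cauchy's inequalities complete the proof of (3). Every higher Taylor coefficient is bounded in the same way.

## III. The space of theories

### A. The $O(n)$ islands

With $O(n)$ symmetry,

$$\mathbf M=M_s\,\delta_{ab}\delta_{cd}+M_t\,\delta_{ac}\delta_{bd}+M_u\,\delta_{ad}\delta_{bc},$$

where $M_s=M(s|t,u)$ and $M_t,M_u$ are its permutations. The singlet, symmetric and antisymmetric amplitudes are

$$M^{(1)}=nM_s+M_t+M_u,\qquad M^{(2)}=M_t+M_u,\qquad M^{(3)}=M_t-M_u .$$

The singlet eigenvalues of $\boldsymbol\lambda$ and $\mathbf G$ are $(n+2)c_\lambda$ and $(n-1)c_H$. So (3) gives

$$|c_\lambda|\le\frac C{n+2},\qquad|c_H|\,\Lambda^2\le\frac C{n-1}. \tag{15}$$

Islands with different $n$ are nested after this rescaling. For $n'>n\ge2$ put $r=(n-1)/(n'-1)$ and define an $O(n')$ amplitude by

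$$M'_s=rM_s+\frac{1-r}{n'+2}\,(M_s+M_t+M_u).$$

Its three channels are

$$M'^{(1)}=M^{(1)},\qquad M'^{(2)}=rM^{(2)}+\frac{2(1-r)}{n'+2}\,\frac{M^{(1)}+(n-1)M^{(2)}}{n},\qquad M'^{(3)}=rM^{(3)} .$$

In each channel the coefficients are nonnegative and sum to at most one. The unitarity disc is convex and contains zero, so $M'$ obeys (i)–(iii).

The singlet amplitude is unchanged, and with it $(n+2)c_\lambda$ and $(n-1)c_H$. Therefore $(n-1)|c_\pm(n)|$ is nondecreasing. It is bounded by (15). It is nonzero because appendix C 1 exhibits $O(2)$ amplitudes with either sign of $c_H$. This proves (4).

### B. The island of an irreducible multiplet

Take $m=1$ and let a group $\Gamma\subset O(n)$ act irreducibly on $\mathbb R^n$. Fix $\mu\ge5$. Let $\mathcal I_\mu(\Gamma)$ be the set of $\mathbf L$ arising from $\Gamma$-invariant amplitudes that obey

- constraints (i) and (ii);
- constraint (iii) for all spins when $s\le\mu$;
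- the inequalities $0\le{\rm Im}f_\ell\le2/\rho$ at all energies.

This truncation parallels the dual problem of [2], which also constrains real parts only in a finite energy range. Among real, crossing-symmetric, $\Gamma$-invariant linear polynomials,

$$\{\nu(\mathbf L)\le c_\mu\}\ \subset\ \mathcal I_\mu(\Gamma)\ \subset\ \{\nu(\mathbf L)\le C\}, \tag{16}$$

where $c_\mu>0$ depends only on $\mu$. The second inclusion is (3), and the first is proved in appendix C 2. Thus (16) determines the island of every irreducible multiplet up to a universal dilation.

As an illustration, take a rank-$k$ tensor of $O(N)^k$, so that $n=N^k$. A quartic coupling is a symmetrised product of $k$ factors, each equal to $\delta_{ab}\delta_{cd}$, $\delta_{ac}\delta_{bd}$ or $\delta_{ad}\delta_{bc}$. The three factors have operator norms $N,1,1$, and each has Hilbert–Schmidt norm $N$.

Suppose the most frequent factor occurs $p$ times. All entries are nonnegative, so the terms of the symmetrisation cannot cancel, and $\nu$ is of order $N^{\max(p,\,k/2)}$. Switching on one structure at a time, the largest couplings scale as follows.

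| Field | Interaction | Tree-level unitarity | Eq. (16) |
|---|---|---|---|
| vector | $(\phi^2)^2$ | $N^{-1}$ | $N^{-1}$ |
| matrix | ${\rm tr}\,\phi\phi^T\phi\phi^T$ | $N^{-1}$ | $N^{-1}$ |
| matrix | $({\rm tr}\,\phi\phi^T)^2$ | $N^{-2}$ | $N^{-2}$ |
| rank three | $\phi_{abc}\phi_{ab'c'}\phi_{a'bc'}\phi_{a'b'c}$ | $N^{-1}$ | $N^{-3/2}$ |

The 't Hooft scaling and the melonic scaling [16] thus appear as ceilings on physical couplings, with no diagrammatic input. The inequality $\|\boldsymbol\lambda\|_2^2\le Cn$ has the same form as the bound of Rychkov and Stergiou on one-loop fixed points [17].

### C. Weakly coupled amplitudes

The estimate (14) is linear in $V$. Suppose that ${\rm Im}f_\ell\le\epsilon$ on $J$ for $\ell\le2$. Then (iii) gives $V\le C\sqrt\epsilon$, and (15) sharpens to

$$|c_H|\,\Lambda^2\le\frac{C\sqrt\epsilon}{n-1}.$$

The theory may be arbitrarily strongly coupled outside $J$. The amplitudes of appendix C 2 have ${\rm Im}f_\ell=O(\nu(\mathbf L)^2)$, so the square root is optimal for the constraints defining $\mathcal I_\mu$.

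## IV. Dimension-six operators

Numerical $O(k)$ bounds can be exported to theories with no symmetry. For orthonormal flavours $i\ne j$ define $c_{ij}=G_{iijj}$, the coefficient of $\bar s$ in $ii\to jj$. Crossing gives $G_{iiii}=0$.

Restrict all four indices of $\mathbf M$ to a $k$-dimensional subspace, and then average over $O(k)$. Both steps preserve (i) and (ii). They also preserve (iii), which says that $1+i\rho f_\ell$ is a contraction. The result is an $O(k)$ amplitude whose singlet eigenvalue of $\mathbf G$ is $\frac1k\sum_{i\ne j}c_{ij}$. Hence

$$c_-(k)\le\frac{m^2}{k(k-1)}\sum_{i\ne j}^{k}c_{ij}\le c_+(k). \tag{17}$$

The monotonicity in (4) gives $|c_\pm(2)|\le3|c_\pm(4)|$. Combining this with (1), any two flavours in any theory obeying (i)–(iii) satisfy

$$-1.38<c_{ij}\,m^2<3.21 . \tag{18}$$

Now take a Higgs doublet with only $SU(2)\times U(1)$ symmetry. All amplitudes are determined by $T(s,t,u)=M(H_1H_2\to H_1H_2)$, which we expand as

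$$T/(4\pi)^2=c_\lambda+c_H\,\bar t-c_T\,(\bar s-\bar u)+\dots$$

Here $\bar t$ and $\bar u$ are shifted like $\bar s$. At tree level, the Lagrangian [1]

$$\frac{g_H}{2f^2}\big(\partial|H|^2\big)^2+\frac{g_T}{2f^2}\big(H^\dagger\overleftrightarrow\partial H\big)^2$$

gives $c_{H,T}=g_{H,T}/(4\pi f)^2$. The bounds below concern the exact coefficients.

Write $H_1=(\phi_1+i\phi_2)/\sqrt2$ and $H_2=(\phi_3+i\phi_4)/\sqrt2$. The amplitude for $\phi_1\phi_1\to\phi_3\phi_3$ is $\frac12[T(t,s,u)+T(u,s,t)]$. The amplitude for $H_1H_1\to H_1H_1$ is $T(s,t,u)+T(s,u,t)$, and its slope in $\bar s$ is $-(4\pi)^2c_{12}$. It follows that

$$c_{13}=c_{14}=c_{23}=c_{24}=c_H,\qquad c_{12}=c_{34}=c_H+3c_T .$$

The average over all pairs is $c_H+c_T$. Equations (17) and (18) therefore confine the doublet to the polygon

$$\begin{aligned}-0.46&<(c_H+c_T)\,m^2<1.07,\\-1.38&<c_H\,m^2<3.21,\\-1.38&<(c_H+3c_T)\,m^2<3.21 .\end{aligned}\tag{19}$$

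Eliminating $c_H$ gives (5). Eliminating $c_T$ gives $-1.38<c_Hm^2<2.30$. These numbers inherit the numerical accuracy of (1).

Custodial theories have $c_T=0$, so the first line of (19) contains (1) as a special case. The optimal range of $c_H+c_T$ is exactly the optimal custodial range of $c_H$. Any future improvement of (1) thus carries over to all three lines.

## V. Future directions

- The limits in (4) should be accessible numerically. By monotonicity and (17), they are also the best constants bounding $\frac{m^2}{n}\sum_{i\neq j}c_{ij}$ over all theories.
- We have proved the first inclusion in (16) only for finite $\mu$. Unitarity at all energies may restrict some multiplets further, for instance the tensor models. Our examples also obey unitarity as an inequality, and we do not claim that they come from local field theories.
- Extending (3) to unequal masses and to spin would bring in the operators that couple the Higgs to gauge bosons.

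## Appendix A: Positivity in the crossed channel

Let $B\ge0$ be real, and write $B_{abcd}=\sum_iK^i_{ab}K^i_{cd}$. Then $\hat B=\sum_iK^i\otimes K^i$. Take real matrices with singular value decompositions $X=\sum_px_p\,e_pe_p'^T$ and $Y=\sum_ry_r\,g_rg_r'^T$. We have

$$\langle Y,\hat BX\rangle=\sum_{i,p,r}x_py_r\,(g_r^TK^ie_p)\,(g_r'^TK^ie'_p). \tag{A1}$$

Put $X_L=(XX^T)^{1/2}$ and $X_R=(X^TX)^{1/2}$, and likewise for $Y$. Applying $|ab|\le(a^2+b^2)/2$ to each term,

$$|\langle Y,\hat BX\rangle|\le\tfrac12\langle Y_L,\hat BX_L\rangle+\tfrac12\langle Y_R,\hat BX_R\rangle . \tag{A2}$$

Both terms on the right are nonnegative. The four new matrices are symmetric, have the same norms as $X$ and $Y$, and do not depend on $B$. So for real $B_j\ge0$ and complex numbers with $|\epsilon_j|\le\kappa_j$,

$$\Big\|\sum\epsilon_j\hat B_j\Big\|\le\Big\|\sum\kappa_j\hat B_j\,\Pi_0\Big\|\le\Big\|\sum\kappa_j\hat B_j\Big\| . \tag{A3}$$

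The ordinary Cauchy–Schwarz inequality gives $\|\sum\epsilon_jB_j\|\le\|\sum\kappa_jB_j\|$. The same inequality holds for $\|\cdot\|_2$, because ${\rm tr}\,B_jB_k\ge0$. All of these statements extend to integrals.

## Appendix B: Continuation from the window

Let $g$ be analytic in $R\setminus[4,5]$ with $|g|\le U/d(s)$. Suppose its upper boundary value on $J$ has $L^2$ norm at most $V$. We show the following form of the two-constants theorem:

$$|g|\le C\big(V+U^{1-\omega}V^\omega\big)\quad\text{on }\mathcal K. \tag{B1}$$

Fix a polygon $\Omega\supset\mathcal K$ whose closure lies in the interior of $R$ and meets the cut only in $I=[4.6,4.8]$. Near $I$, let $\Omega$ coincide with a rectangle standing on $I$. Convolving $g$ with a narrow smooth bump in ${\rm Re}\,s$ makes it continuous on $\bar\Omega$ and changes the hypotheses only by constants. We remove the bump at the end.

Let $\omega_s$ be the harmonic measure of $\Omega$. Subharmonicity gives

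$$\log|g(s)|\le\int_{\partial\Omega}\log|g|\,d\omega_s .$$

Uniformly for $s\in\mathcal K$, we have $\theta\equiv\omega_s(I)\ge\omega>0$. Also, $\omega_s$ has bounded density on $I$ and near its two convex corners. Consequently $\log(1/d)$ has bounded integral over $\partial\Omega\setminus I$, and that part of the boundary contributes at most $(1-\theta)\log U+C$.

By Jensen's inequality, $I$ contributes at most $\theta\log(CV)$. Thus $|g(s)|\le CU^{1-\theta}V^\theta$. Considering $V\le U$ and $V>U$ separately gives (B1).

## Appendix C: Explicit amplitudes

Here $m=1$. Earlier rigorous constructions of amplitudes obeying unitarity inequalities are reviewed in [18]. Our building block is

$$F_x=\frac1{1+\sqrt{4-x}}=\int_4^\infty\frac{\sigma(v)\,dv}{v-x},\qquad\pi\sigma(v)={\rm Im}F_v=\frac{\sqrt{v-4}}{v-3}.$$

For $s>4$, in terms of Legendre functions of the second kind,

$$\varphi_\ell\equiv\frac12\int_{-1}^1dz\,P_\ell\,F_t=\frac1q\int_4^\infty dv\,\sigma(v)\,Q_\ell(1+v/q).$$

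Hence $0<\varphi_\ell\le\varphi_0\le\frac13$. Using $F_t\le(4-t)^{-1/2}$ we also get $\varphi_0\le2/(\sqrt s+2)$. Together with $|F_s|^2=1/(s-3)$, this gives

$$\rho\,\varphi_\ell\le2\,{\rm Im}F_s,\qquad\rho\,|F_s|^2\le{\rm Im}F_s . \tag{C1}$$

Partial fractions give

$$F_tF_u=\int_4^\infty dv\,\sigma(v)\,F_{4-s-v}\Big[\frac1{v-t}+\frac1{v-u}\Big],$$

with $0<F_{4-s-v}\le\frac13$. So the partial waves of $F_tF_u$ are at most $\varphi_\ell$ in modulus.

### 1. Both signs of $c_H$, with unitarity at all energies

For $n=2$ and $\xi\in\{0,1\}$ take $M_s=16\pi\epsilon\,(F_s+\xi)(F_t+F_u)$. This obeys (i) and (ii). Its channels are

$$\begin{aligned}M^{(3)}&=16\pi\epsilon\,(F_s-\xi)(F_t-F_u),\\M^{(2)}&=M_s+32\pi\epsilon\,(F_tF_u+\xi F_s),\\M^{(1)}&=M^{(2)}+2M_s .\end{aligned}$$

Every partial wave of the allowed parity satisfies

$${\rm Im}f_\ell\ge2\epsilon\,{\rm Im}F_s\,(\varphi_\ell+\xi\delta_{\ell0}),\qquad|f_\ell|\le C\epsilon\,(\varphi_\ell+\xi\delta_{\ell0}|F_s|).$$

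By (C1), constraint (iii) holds for all $\ell$ and $s$ once $\epsilon>0$ is small. Finally $c_H=\epsilon F'(F-\xi)/\pi$, evaluated at $x=4/3$, where $F'>0$ and $0<F<1$. This is positive for $\xi=0$ and negative for $\xi=1$.

### 2. The first inclusion in (16)

All tensors in this subsection are real, $\Gamma$-invariant, symmetric operators commuting with $\tau$. We write $T_+=T\Pi_0$ and $T_-=T\Pi_1$, and $\hat T_\pm$ denotes the hat of $T_\pm$.

*Ansatz.* Given $B\ge0$ and $D=\hat D\ge0$, set

$$\begin{aligned}\mathbf U(s,t,u)&=B_+F_s+B_-\,wF_s^2+\tfrac12F_s\,D\,(F_t+\tau F_u),\\\mathbf Q&=\mathbf U(s,t,u)+\hat{\mathbf U}(t,s,u)+\hat{\mathbf U}(u,s,t)\,\tau,\\\mathbf M&=(4\pi)^2\,\mathbf L+16\pi\,(\mathbf Q-\mathbf Q_1),\end{aligned}$$

where $\mathbf Q_1$ is the first-order Taylor polynomial of $\mathbf Q$ at the crossing-symmetric point. This amplitude obeys (i) and (ii) and has the prescribed $\mathbf L$. Its absorptive partial waves are

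$${\rm Im}f_\ell={\rm Im}F_s\,\big(2\varphi_\ell D+\beta_\ell B\big)\Pi_\ell,\qquad\beta_0=1,\quad\beta_1=\frac{s-4}{3(s-3)},\quad\beta_{\ell\ge2}=0 . \tag{C2}$$

*Reduction to two operator inequalities.* Let $4<s\le\mu$, and allow constants to depend on $\mu$. In this range ${\rm Im}F_s\ge c\rho$, $\varphi_0\ge c$ and $cq\le\varphi_1\le Cq$. Therefore

$${\rm Im}f_\ell\ge c\,\rho\,\varphi_\ell\,(D+\delta_{\ell\le1}B)\,\Pi_\ell .$$

The full partial wave has the form $f_\ell=\sum_jk_{j\ell}T_j\Pi_\ell$. Here $T_j$ runs over $\hat B_\pm$ and $\hat D_\pm$, and for $\ell\le1$ also over $B,\boldsymbol\lambda,\mathbf G,\mathbf G'$. We have used $D=\hat D_++\hat D_-$ and $\widehat{D\tau}=\hat D_+-\hat D_-$.

Each coefficient obeys $|k_{j\ell}|\le C\varphi_\ell$. The only terms not covered by the estimates above are $(s-u)F_t^2$ and its $t\leftrightarrow u$ image. The former is a constant plus a dispersion integral in $t$ with weight $2\sigma(v)(2s-4+v)/(v-3)\le C\sigma(v)$, so it obeys the same bound.

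By Cauchy–Schwarz, $f_\ell^\dagger f_\ell\le C\varphi_\ell^2\sum_jT_j^2\,\Pi_\ell$. Hence there is $\kappa=\kappa(\mu)\ge1$ such that (iii) holds for all spins and $s\le\mu$ whenever

$$B\ge\kappa\,(B^2+\boldsymbol\lambda^2+\mathbf G^2+\mathbf G'^2),\qquad D\ge E(D)\equiv\kappa\sum_\pm\big(\hat B_\pm^2+\hat D_\pm^2\big). \tag{C3}$$

*Estimates.* For $T\ge0$ put $[T]=\max\{\|T\|,\ {\rm tr}\,T/n\}$, and write $\hat T=\sum_iK^i\otimes K^i$.

The matrices $\sum_iK^iK^{iT}$ and $\sum_iK^{iT}K^i$ are symmetric and $\Gamma$-invariant. By irreducibility, both equal $({\rm tr}\,T/n)\,\mathbb 1$. So the nonnegative matrix $\sum_i(g_r^TK^ie_p)^2$ has all row and column sums equal to ${\rm tr}\,T/n$. Equations (A1) and (A2) and the Schur test then give $\|\hat T\|\le{\rm tr}\,T/n$.

We draw three consequences.

1. Since ${\rm tr}\,\hat T^2=\|T\|_2^2\le\|T\|\,{\rm tr}\,T$, we have $[\hat T^2]\le[T]^2$.
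2. Since $\hat T^2=\sum_{ij}K^iK^j\otimes K^iK^j$, both $\hat T^2$ and its hat are positive semidefinite.
3. If $E\ge0$ and $\hat E\ge0$, then $[\hat E]\le[E]$. Indeed $\|\hat E\|\le{\rm tr}\,E/n$ and ${\rm tr}\,\hat E=\langle\mathbb 1,E\,\mathbb 1\rangle\le n\|E\|$.

*Solution.* Suppose $\nu(\mathbf L)\le c_\mu\equiv1/(7\kappa)$, and choose

$$B=2\kappa\,(\boldsymbol\lambda^2+\mathbf G^2+\mathbf G'^2).$$

Then $\delta\equiv[B]\le6\kappa\,\nu(\mathbf L)^2\le1/(8\kappa)$, and the first inequality in (C3) holds.

Consider the compact convex set $\{D=\hat D\ge0,\ [D]\le\delta\}$. By the three consequences above, the continuous map $D\mapsto E(D)+\widehat{E(D)}$ sends this set to itself, since

$$\big[E(D)+\widehat{E(D)}\big]\le8\kappa\delta^2\le\delta .$$

Brouwer's theorem provides a fixed point. It satisfies the second inequality in (C3) because $\widehat{E(D)}\ge0$.

Finally, ${\rm Im}F_s\le\frac12$, so (C2) gives $0\le{\rm Im}f_\ell\le\delta<2/\rho$ at all energies. Hence $\mathbf L\in\mathcal I_\mu(\Gamma)$.
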